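\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fix}{\textrm{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\baselineskip=15.5pt
\title[Generalized Dold manifolds]{Parallelizability and cobordism of generalized Dold manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R25, 57R20, 57R75}
\keywords{Dold manifolds, flag manifolds, Stiefel-Whitney numbers, parallelizability, cobordism}

\begin{abstract}
An almost complex manifold $X$ with a conjugation gives rise to the generalized Dold manifolds $P(m,X)=(\mathbb S^m\times X)/\Z_2$. We determine exactly when $P(m,X)$ is parallelizable, for $X$ a complex flag manifold, and exactly when it bounds, for $X$ a complex Grassmann manifold. This settles all the cases left open in the two main theorems of Nath and Sankaran on these manifolds. For an arbitrary closed $X$ of complex dimension $d$, we give a necessary and sufficient condition for $P(m,X)$ to bound whenever $m+d+1$ is not divisible by $4$, and an obstruction to bounding when it is.
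\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Dold manifold $P(m,n)$ is obtained from $\mathbb S^m\times \C P^n$ by identifying $(v,L)$ with $(-v,\bar L)$. Dold \cite{dold} found among these manifolds a set of odd dimensional generators for the unoriented cobordism ring $\mathfrak N$. Later Khare \cite{khare} determined which of them bound, and Korba\v s \cite{korbas} which of them are parallelizable.

Nath and Sankaran \cite{ns} replaced $\C P^n$ by an almost complex manifold $X$ with a \emph{conjugation} $\sigma$, that is, a smooth involution whose differential is conjugate linear. The resulting \emph{generalized Dold manifold} is
\[P(m,X)=\mathbb S^m\times X/(v,p)\sim(-v,\sigma(p)).\]
It fibres over $\R P^m$ with fibre $X$. The main examples come from the flag manifolds $\C G(n_1,\ldots,n_r)=U(n)/(U(n_1)\times\cdots\times U(n_r))$, $n=\sum n_j$, with complex conjugation. As in \cite{ns}, we write $P(m;n_1,\ldots,n_r)$ for the corresponding generalized Dold manifold and $\C G_{n,k}$ for $\C G(k,n-k)$. The equivariant cobordism and the cohomology of these spaces were studied subsequently in \cite{ns2} and \cite{ms}.

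The two main theorems of \cite{ns} concern parallelizability and cobordism, and both leave a range of odd values of $m$ undecided. In this paper we complete them. We denote by $\nu_2$ the $2$-adic valuation and by $\varphi(m)$ the number of integers $j$ with $1\le j\le m$ and $j\equiv 0,1,2,4 \pmod 8$.

\begin{theorem}\label{parallel}
Let $m\ge1$ and $r\ge2$. The manifold $P(m;n_1,\ldots,n_r)$ is parallelizable if and only if $m$ is odd, all the $n_j$ equal $1$, and $2^{\varphi(m)}$ divides $m+1+\binom n2$.
\end{theorem}

By \cite[Theorem 1.1]{ns}, the last two conditions characterize stable parallelizability, and the first is necessary. What is new is that the three conditions suffice. The sufficient condition given in that theorem turns out never to apply; see Remark \ref{vacuous}.

\begin{theorem}\label{grassmann}
Let $m\ge1$ and $1\le k\le n/2$, and let $q$ be the least power of $2$ greater than $n$. Then $[P(m,\C G_{n,k})]=0$ in $\mathfrak N$ if and only if one of the following holds:\\
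{\rm (a)} $\nu_2(k)<\nu_2(n)$;\\
{\rm (b)} $n$ is even and $m$ is odd;\\
{\rm (c)} $n$ is odd, $k=1$, and $m\equiv n \pmod q$;\\
{\rm (d)} $n$ is odd, $k=2$, and $m\equiv -1\pmod q$.
\end{theorem}

The case $k=1$ is Khare's theorem \cite{khare} (see also \cite[\S3]{das}). The sufficiency of (a), and the case of even $m$, are \cite[Theorem 1.2]{ns}. The remaining case, where $m$ is odd and $\nu_2(k)\ge\nu_2(n)$, is stated there as open. We see that it contains a second exceptional family, (d), besides the classical one, and that for odd $n$ and $3\le k\le n-3$ the manifold $P(m,\C G_{n,k})$ does not bound for any $m$. The theorem also decides which of the orientable ones among these manifolds are oriented boundaries (Remark \ref{oriented}).

Theorem \ref{grassmann} will be deduced from a result on arbitrary $X$. Let $X$ be closed, of real dimension $2d\ge2$, and put
\[M=\fix(\sigma),\qquad e=m+d+1.\]
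Then $M$ is a closed manifold of dimension $d$, possibly empty or disconnected. For a polynomial $g\in\Z_2[w_1,\ldots,w_d]$, let $g[M]$ be the Stiefel-Whitney number defined by its component of degree $d$. Let $A$ be the quotient of $\Z_2[w_1,\ldots,w_d]$ by the ideal of those $g$ for which $(gg')[M]=0$ for all $g'$. Let $a_j\in A$ be the image of $w_j$, with $a_0=1$, and set
\[C(Y)=\sum_{0\le j\le d}a_jY^{e-j}\in A[Y].\]
We write $s_p$ for the $p$-th power sum of the Stiefel-Whitney roots.

\begin{theorem}\label{general}
Let $m\ge1$.\\
{\rm (i)} If $e$ is odd, then $[P(m,X)]=0$ if and only if $[M]=0$.\\
{\rm (ii)} If $e\equiv2\pmod4$, then $[P(m,X)]=0$ if and only if $C(Y)$ is a polynomial in $Y^2+a_1Y$ with coefficients in $A$.\\
{\rm (iii)} Suppose that $e\equiv0\pmod 4$ and $a_1^2\ne0$, and let $h$ be the largest integer with $a_1^h\neq0$. Then $[P(m,X)]\ne0$ if $m\le 3h-2$, and also if $s_p$ is zero in $A$ for every $p\ge m$. The latter condition holds whenever $m>d$.
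\end{theorem}

Since $[X]=[M]^2$ by \cite[Theorem 24.4]{cf}, part (i) adds the converse to \cite[Theorem 3.7(i)]{ns} and removes its hypothesis $H^1(X;\Z_2)=0$. Part (iii) is not a complete criterion, but it covers every case that occurs for Grassmann manifolds.

In \S2 we replace $P(m,X)$ by a cobordant projective bundle over $M$, following Conner and Floyd \cite{cf}, and obtain two formulas for its Stiefel-Whitney numbers. One is used to prove vanishing and the other to prove non-vanishing. The second rests on the substitution $z\mapsto z(z+x)$, familiar from the work of Kosniowski and Stong \cite{ks} and used for classical Dold manifolds by Das \cite{das}. The theorems are proved in \S3. Theorem \ref{parallel} is a short application of Kervaire's semicharacteristic criterion \cite{kervaire}, \cite{bk}. For Theorem \ref{general}(iii) we construct an auxiliary involution and apply the theorem of \cite{ks} on fixed sets of constant dimension. Theorem \ref{grassmann} also uses Sankaran's determination \cite{sankaran} of the real Grassmann manifolds which bound.

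\section{Stiefel-Whitney numbers of $P(m,X)$}

We keep the notation of Theorem \ref{general} and abbreviate $P(m,X)$ to $P$. Cohomology is taken with $\Z_2$-coefficients, $\tau N$ is the tangent bundle of $N$, and $\epsilon$ is the trivial real line bundle.

The rule $g\mapsto g[M]$ induces a linear map $\mu:A\to\Z_2$. By the definition of $A$, for each non-zero $g\in A$ there is a $g'\in A$ with $\mu(gg')=1$. By Thom's theorem, $A=0$ if and only if $M$ bounds. If the Stiefel-Whitney classes of $M$ generate $H^*(M)$, then $A=H^*(M)$ by Poincar\'e duality.

\subsection{A projective bundle cobordant to $P$}
Let $V=\tau M\oplus(m+1)\epsilon$, a vector bundle of rank $e$ over $M$, and let $\PP(V)$ be its real projective bundle.

\begin{lemma}\label{model}
The manifolds $P$ and $\PP(V)$ are cobordant.
\end{lemma}
\begin{proof}
Along $M$ the almost complex structure interchanges the two eigenbundles of $T\sigma$. So the normal bundle of $M$ in $X$ is isomorphic to $\tau M$. The involution $(v,p)\mapsto(-v,\sigma(p))$ of $\mathbb D^{m+1}\times X$ therefore has fixed set $0\times M$ with normal bundle $V$. Delete an invariant open tubular neighbourhood of the fixed set. The orbit space of the remainder is a compact manifold with boundary $P\sqcup\PP(V)$.
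\end{proof}

Let $\lambda$ be the tautological line bundle over $\PP(V)$ and let $x=w_1(\lambda)$. Denote the Stiefel-Whitney roots of $V$ by $z_1,\ldots,z_e$, with $z_i=0$ for $i>d$, and put
\[\tilde C(Y)=\prod_{1\le i\le e}(Y+z_i)=\sum_j w_j(M)Y^{e-j}\in H^*(M)[Y].\]
We recall that $H^*(\PP(V))=H^*(M)[x]/(\tilde C(x))$. For $u\in H^*(M)$ one has
\begin{equation}\label{segre}
\langle ux^{e-1+i},[\PP(V)]\rangle=\langle u\,\bar w_i(M),[M]\rangle,
\end{equation}
where $\bar w(M)=w(M)^{-1}$ and $\bar w_i=0$ for $i<0$. Also $\tau\PP(V)\oplus\epsilon\cong\tau M\oplus(\lambda\otimes V)$, whence
\begin{equation}\label{sw}
\sum_i w_i(\PP(V))\,T^{2e-i}=\prod_{1\le i\le e}(T+z_i)(T+z_i+x)=\tilde C(T)\tilde C(T+x).
\end{equation}

\subsection{Two formulas}
If $G=T^N+g_1T^{N-1}+\cdots+g_N$ is a monic polynomial in $T$ and $f\in\Z_2[w_1,w_2,\ldots]$, we write $f\{G\}$ for $f(g_1,\ldots,g_N,0,\ldots)$. In the next statement $x$ is an indeterminate over $A$.

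\begin{proposition}\label{formulas}
Let $f\in\Z_2[w_1,w_2,\ldots]$.\\
{\rm (i)} Let $b\in A$ be the coefficient of $x^{e-1}$ in the remainder of $f\{C(T)C(T+x)\}$ on division by $C(x)$. Then $f[P]=\mu(b)$.\\
{\rm (ii)} Let $b'\in A$ be the coefficient of $x^m$ in $f\{C(T^2+xT)\}$. Then $f[P]=\mu(b')$.
\end{proposition}
\begin{proof}
Part (i) follows at once from Lemma \ref{model}, (\ref{sw}), and the cases $i\le0$ of (\ref{segre}).

For (ii), note that $(T+z)(T+z+x)=T^2+xT+z(z+x)$. So (\ref{sw}) equals
\[\sum_{0\le j\le d}c_j\,(T^2+xT)^{e-j},\]
where $c_j\in H^{2j}(\PP(V))$ is the $j$-th elementary symmetric function of the $z_i(z_i+x)$. It is therefore enough to prove that, for $g\in\Z_2[w_1,\ldots,w_d]$ homogeneous of degree $j$,
\begin{equation}\label{wu}
\langle x^l g(c_1,\ldots,c_d),[\PP(V)]\rangle=\begin{cases} g[M]&\text{if } l=m,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Both sides vanish unless $l+2j=m+2d$, so we assume this equality. Let $u\in H^j(M)$ be the value of $g$ on the Stiefel-Whitney classes of $M$. As $Sq(z_i)=z_i(z_i+1)$, we have
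\[g(c_1,\ldots,c_d)=\sum_i x^{j-i}Sq^i u.\]
Now $l+j-i=e-1+(d-j-i)$. By (\ref{segre}), the left side of (\ref{wu}) is thus $\langle Sq(u)\,\bar w(M),[M]\rangle$. If $v$ is the total Wu class of $M$, then $\bar w(M)=Sq(v^{-1})$, and so
\[\langle Sq(u)\,\bar w(M),[M]\rangle=\langle Sq(uv^{-1}),[M]\rangle=\langle v\cdot uv^{-1},[M]\rangle=g[M].\]
Finally, $g[M]=0$ unless $j=d$, that is, unless $l=m$.
\end{proof}

In particular, $[P]=0$ whenever $[M]=0$.

\subsection{Criteria for vanishing and non-vanishing}

\begin{lemma}\label{bounds}
Suppose that $e$ is even and that $C(Y)\in A[Y^2+\alpha Y]$ for some $\alpha\in A$. Then $[P]=0$.
\end{lemma}
\begin{proof}
Write $C(Y)=G(Y^2+\alpha Y)$ with $G$ monic of degree $e/2$, and put $y=x^2+\alpha x$. Then $C(T+x)=G(T^2+\alpha T+y)$. So, for any $f$, the element $f\{C(T)C(T+x)\}$ lies in $A[y]$. Its remainder on division by $C(x)=G(y)$ is a polynomial in $y$ of degree less than $e/2$, hence a polynomial in $x$ of degree at most $e-2$. By Proposition \ref{formulas}(i), $f[P]=0$.
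\end{proof}

Write $C(T^2+xT)=\sum_i u_iT^{2e-i}$, so that
\begin{equation}\label{ui}
u_i=\sum_j\binom{e-j}{i-2j}x^{i-2j}a_j\in A[x].
\end{equation}
This has the same shape as the formula for $w_i(P)$ in \cite[Theorem 3.1]{ns}. \emph{We denote by $W$ the $\Z_2$-subalgebra of $A[x]$ generated by the $u_i$.}

\begin{lemma}\label{nonbounds}
If $W$ contains an element congruent to $x^mg$ modulo $x^{m+1}$, where $g\in A$ is non-zero, then $[P]\ne0$.
\end{lemma}
\begin{proof}
Choose $g'\in A$ with $\mu(gg')=1$. Since $u_{2j}\equiv a_j \pmod x$, some element of $W$ is congruent to $g'$ modulo $x$. Multiplying, we get an element of $W$ in which the coefficient of $x^m$ is $gg'$. Every element of $W$ is of the form $f\{C(T^2+xT)\}$, so Proposition \ref{formulas}(ii) gives a non-zero Stiefel-Whitney number of $P$.
\end{proof}

\subsection{Polynomials in $Y^2+a_1Y$}
Put $\ell=Y^2+a_1Y$. Then $A[Y]$ is a free $A[\ell]$-module with basis $1,Y$. For $R\in A[Y]$, form the polynomial $(R(Y+\eta)-R(Y))/\eta$ in an indeterminate $\eta$, and let $\Delta R\in A[Y]$ be its value at $\eta=a_1$.

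\begin{lemma}\label{delta}
{\rm (i)} The map $\Delta$ is $A[\ell]$-linear and its kernel is $A[\ell]$.\\
{\rm (ii)} For $N\ge1$ we have $\Delta(Y+a_1)^N=\Delta Y^N$, and this element is zero if and only if $a_1^{2^{\nu_2(N)}-1}=0$.\\
{\rm (iii)} If $e\equiv 2\pmod4$, the coefficient of $Y^{e-4}$ in $\Delta C$ is $a_3+\binom e4a_1^3$.
\end{lemma}
\begin{proof}
We have $\Delta(RR')=R(Y+a_1)\,\Delta R'+(\Delta R)R'$. Since $\ell(Y+a_1)=\ell(Y)$ and $\Delta \ell=0$, the map $\Delta$ is $A[\ell]$-linear. As $\Delta1=0$ and $\Delta Y=1$, (i) follows.

The first assertion of (ii) is the specialization at $\eta=a_1$ of the identity $((Y+2\eta)^N-(Y+\eta)^N)/\eta=((Y+\eta)^N-Y^N)/\eta$, valid in characteristic $2$. Next,
\[\Delta Y^N=\sum_{i\ge1}\binom Ni a_1^{i-1}Y^{N-i},\]
and the least $i\ge1$ for which $\binom Ni$ is odd is $2^{\nu_2(N)}$. This proves (ii).

By the same formula, the coefficient in (iii) is
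\[\textstyle\binom e4a_1^3+\binom{e-1}3a_1^3+\binom{e-2}2a_1a_2+(e-3)a_3.\]
The two middle binomial coefficients are even when $e\equiv2\pmod 4$.
\end{proof}

\section{Parallelizability and cobordism of $P(m,X)$}

The mod $2$ semicharacteristic of a closed manifold $N$ of odd dimension is the residue class of $\frac12\dim H^*(N)$ modulo $2$. We use the following theorem of Kervaire \cite{kervaire}; see also \cite{bk}. \emph{A closed, connected, stably parallelizable manifold of odd dimension whose mod $2$ semicharacteristic vanishes is parallelizable.}

\begin{proposition}\label{semichar}
Suppose that $X$ is connected, that $m$ is odd, and that the restriction $H^*(P)\to H^*(X)$ to a fibre is onto. If $P$ is stably parallelizable, then it is parallelizable.
\end{proposition}
\begin{proof}
The fibre $X$ has trivial normal bundle in $P$, so it is stably parallelizable. Hence $w_{2d}(X)=0$ and $\chi(X)$ is even. It follows that $\dim H^*(X)$ is even. By the Leray-Hirsch theorem, $\dim H^*(P)=(m+1)\dim H^*(X)$, which is divisible by $4$. So the semicharacteristic of $P$ vanishes.
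\end{proof}

\noindent
{\it Proof of Theorem \ref{parallel}.}
Let $X=\C G(n_1,\ldots,n_r)$. By \cite[Theorem 1.1(i)]{ns}, $P$ is stably parallelizable if and only if all $n_j=1$ and $2^{\varphi(m)}$ divides $m+1+\binom n2$. Assume that this is so. If $m$ is even, then $\chi(P)=n!\ne0$ and $P$ is not parallelizable.

Let $m$ be odd. Complex conjugation lifts to the canonical line bundles over $X$, so they extend to real $2$-plane bundles over $P$. The classes $w_2$ of these extensions restrict to generators of the algebra $H^*(X)$ (cf. \cite[Proposition 3.2]{ms}). Thus Proposition \ref{semichar} applies. \hfill$\Box$

\begin{remark}\label{vacuous}
It is shown in \cite[Theorem 1.1(ii)]{ns} that a stably parallelizable $P(m;1,\ldots,1)$ is parallelizable if $\rho(m+1)>\rho(m+1+n(n-1))$, where $\rho$ is the Hurwitz-Radon function. This inequality never holds. Indeed, $m+1+n(n-1)=2e-(m+1)$, and stable parallelizability gives $\nu_2(2e)>\varphi(m)\ge\nu_2(m+1)$. So the two arguments of $\rho$ have the same $2$-adic valuation, and the two values are equal.
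\end{remark}

\subsection{Unoriented cobordism}
We need the following theorem of Kosniowski and Stong \cite{ks}. \emph{If the fixed set of a smooth involution on a closed $N$-manifold has constant dimension $d$ and $N>2d$, then the involution bounds equivariantly.} In that case the fixed set, together with its normal bundle, bounds as well.

We cannot apply this theorem directly to $V$: if $\PP(V)$ bounds, the line bundle $\lambda$ need not extend over a null-cobordism. We shall instead use the power sums $s_p(\PP(V))$ to control the tautological bundle of another projective bundle.

\begin{proposition}\label{transfer}
Suppose that $4$ divides $e$, that $s_p$ is zero in $A$ for all $p\ge m$, and that $[P]=0$. Then $a_1^2=0$.
\end{proposition}
\begin{proof}
Let $f$ be any polynomial in the Stiefel-Whitney classes of $\PP(V)$ and let $p\ge m$. By (\ref{sw}),
\[s_p(\PP(V))=s_p(M)+\sum_{1\le i\le e}(x+z_i)^p.\]
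The product $s_p(\PP(V))f$ evaluates to zero on $[\PP(V)]$, because $\PP(V)$ bounds. So does $s_p(M)f$: as in Proposition \ref{formulas}(i), its value is $\mu(s_pb)$ for some $b\in A$. Therefore
\begin{equation}\label{trace}
\Big\langle f\sum_{1\le i\le e}(x+z_i)^p,[\PP(V)]\Big\rangle=0\qquad(p\ge m).
\end{equation}

We now realize the sum over the roots geometrically, by the usual construction of the transfer. Take a second copy $B$ of $\PP(V)$, with tautological bundle $\lambda'$, and put $t=w_1(\lambda')$. The bundle $\tau_v$ of tangents along the fibres of $B\to M$ has rank $e-1$. Since $\tau_v\oplus\epsilon\cong\lambda'\otimes V$, its top Stiefel-Whitney class is the derivative $\tilde C'(t)$. Let $F\subset B$ be the zero set of a transverse section of $\tau_v$. It is a closed manifold of dimension $d$ with normal bundle $\tau_v|_F$. Hence $w(F)$ is the pull-back of $w(M)$.

For a polynomial $\phi$ over $H^*(M)$, the coefficient of $t^{e-1}$ in the remainder of $\phi(t)\tilde C'(t)$ modulo $\tilde C(t)$ is $\sum_i\phi(z_i)$. This is a universal polynomial identity, given by Lagrange interpolation. Consequently
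\begin{equation}\label{push}
\langle\phi(t),[F]\rangle=\Big\langle\sum_{1\le i\le e}\phi(z_i),[M]\Big\rangle.
\end{equation}

Let $\beta$ be the restriction of $\lambda'\otimes V$ to $F$. Then $\PP(\beta)=F\times_M\PP(V)$. Its tautological line bundle is $\lambda'\otimes\lambda$, with first Stiefel-Whitney class $y=x+t$. Its total Stiefel-Whitney class is $w(F)\,w(\lambda\otimes V)$, which is the pull-back of $w(\PP(V))$. Integrating first along the fibres of $\PP(\beta)\to F$ and then using (\ref{push}), we see that the left side of (\ref{trace}) equals $\langle fy^p,[\PP(\beta)]\rangle$. Thus
\begin{equation}\label{vanish}
\langle fy^p,[\PP(\beta)]\rangle=0
\end{equation}
for all $p\ge m$ and all polynomials $f$ in the Stiefel-Whitney classes of $\PP(\beta)$.

The rank of $\beta$ is $m+d+1$ and $\dim F=d$. So $\beta\cong\beta_0\oplus m\epsilon$, where $\beta_0$ has rank $d+1$. The submanifold $\PP(\beta_0)\subset\PP(\beta)$ is dual to $y^m$, and its total Stiefel-Whitney class is the restriction of $w(\PP(\beta))(1+y)^{-m}$. By (\ref{vanish}), all characteristic numbers of $\PP(\beta_0)$ with its tautological line bundle vanish. It follows that the antipodal involution of the sphere bundle of $\beta_0$ bounds a free involution \cite[\S23]{cf}. Gluing in the disc bundle of $\beta_0$, we obtain an involution of a closed $(2d+1)$-manifold with fixed set $F$ and normal bundle $\beta_0$. By the theorem of Kosniowski and Stong, the pair $(F,\beta_0)$ bounds.

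Since $4$ divides $e$, we have
\[w_2(\beta_0)=w_2(M)+(e-1)w_1(M)t+\tbinom e2t^2=w_2(M)+w_1(M)t.\]
Let $g$ be any polynomial in the Stiefel-Whitney classes of $M$. It pulls back to the same polynomial in those of $F$. Using (\ref{push}) we get
\[0=\langle g\,w_2(\beta_0),[F]\rangle=\langle g\,(e\,w_2(M)+w_1(M)^2),[M]\rangle=\langle g\,w_1(M)^2,[M]\rangle.\]
This says that $a_1^2=0$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{general}.}
(i) We have seen that $[M]=0$ implies $[P]=0$. If $e$ is odd, then $u_1=x$ by (\ref{ui}), so $x^m\in W$. If moreover $[M]\ne0$, then $1\ne0$ in $A$, and Lemma \ref{nonbounds} shows that $[P]\neq0$.

(ii) The condition is sufficient by Lemma \ref{bounds}. For the converse, write
\[C(Y)=\sum_i(g_i+g_i'Y)\,\ell^i,\qquad g_i,g_i'\in A,\]
and suppose that one of the $g_i'$, call it $g$, is non-zero. As $e\equiv2\pmod4$, formula (\ref{ui}) gives $u_2=x^2+a_1$ and $u_3=xa_1$. Hence
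\[L:=\ell(T^2+xT)=T^4+u_2T^2+u_3T\]
is a monic polynomial in $W[T]$. The polynomial $C(T^2+xT)$ also lies in $W[T]$, and its $L$-adic expansion is
\[C(T^2+xT)=\sum_i(g_i+xg_i'T+g_i'T^2)\,L^i.\]
Such an expansion is unique and is obtained by repeated division by $L$, so its coefficients belong to $W$. In particular, both $g$ and $xg$ lie in $W$.

Let $j\ge0$ be the largest integer with $a_1^jg\ne0$. If $m\le j$, then $W$ contains $u_3^mg=x^ma_1^mg$. If $m>j$, write $m-j=2p+\delta$ with $\delta\in\{0,1\}$. Since $a_1^{j+1}g=0$, the algebra $W$ contains
\[u_2^p\,u_3^j\,(x^\delta g)=(x^2+a_1)^p\,x^{j+\delta}a_1^jg=x^ma_1^jg.\]
In both cases $[P]\ne0$ by Lemma \ref{nonbounds}.

(iii) If $s_p$ is zero in $A$ for all $p\ge m$, then $[P]\ne 0$ by Proposition \ref{transfer}. This applies when $m>d$, since $A$ vanishes in degrees above $d$. Suppose next that $m\le 3h-2$, and write $m=3p+\delta$ with $0\le\delta\le2$. Then $p+\delta\le h$. As $4$ divides $e$, formula (\ref{ui}) gives $u_3=xa_1$ and $u_5=x^3a_1$. So $W$ contains $u_5^pu_3^\delta=x^ma_1^{p+\delta}$, and Lemma \ref{nonbounds} applies. \hfill$\Box$

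\medskip
For $m=1$ there is a simple answer in every dimension, which sharpens \cite[Theorem 3.7(ii)]{ns}.

\begin{corollary}\label{square}
If $[M]$ is a square in $\mathfrak N$, then $[P(m,X)]=0$ for all odd $m$. Conversely, if $[P(1,X)]=0$, then $[M]$ is a square.
\end{corollary}
\begin{proof}
By Milnor \cite{milnor}, $[M]$ is a square if and only if every Stiefel-Whitney number of $M$ involving an odd dimensional class vanishes, that is, $a_j=0$ for all odd $j$. If this holds and $[M]\ne0$, then $d$ is even. For odd $m$ the number $e$ is then even and $C\in A[Y^2]$, so Lemma \ref{bounds} applies with $\alpha=0$.

Conversely, let $m=1$ and suppose that $a_j\ne0$ for some odd $j$. If $e$ is odd, then $[P]\ne0$ by Theorem \ref{general}(i). If $e$ is even, then $u_{2j+1}\equiv xa_j\pmod{x^2}$, and $[P]\ne0$ by Lemma \ref{nonbounds}.
\end{proof}

\subsection{Grassmann manifolds}
Now let $X=\C G_{n,k}$, with $1\le k\le n/2$. Then $M$ is the real Grassmann manifold $\R G_{n,k}$ and $d=k(n-k)$. By \cite[Theorem 1.1]{sankaran}, $M$ bounds if and only if $\nu_2(k)<\nu_2(n)$.

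Let $\gamma$ be the canonical $k$-plane bundle over $M$, with Stiefel-Whitney roots $t_1,\ldots,t_k$, and let $\gamma^\perp$ be its orthogonal complement. We use the following standard facts. The algebra $H^*(M)$ is generated by $w_1(\gamma),\ldots,w_k(\gamma)$, with no relations in degrees at most $n-k$. The class $w_j(\gamma^\perp)$ is non-zero precisely for $j\le n-k$. Finally, $\tau M\cong\gamma\otimes\gamma^\perp$, so that $\tau M\oplus(\gamma\otimes\gamma)\cong n\gamma$.

\begin{lemma}\label{realgr}
{\rm (i)} If $n$ is even, then $a_j=0$ for all odd $j$.\\
{\rm (ii)} If $n$ is odd, then $w_j(M)-w_j(\gamma)$ is a polynomial in $w_1(\gamma),\ldots,w_{j-1}(\gamma)$ for every $j\ge1$. In particular $A=H^*(M)$ and $a_1=w_1(\gamma)$.\\
{\rm (iii)} If $n$ is odd, then $a_1^{n-k}\ne0$, and $s_p(M)=0$ for all $p\ge n$.
\end{lemma}
\begin{proof}
We have $w(\gamma\otimes\gamma)=Q^2$, where $Q=\prod_{i<j}(1+t_i+t_j)$ is a polynomial in the $w_i(\gamma)$. Thus $w(M)=w(\gamma)^nQ^{-2}$. For even $n$ this is a square, which gives (i). For odd $n$ it is the product of $w(\gamma)$ and a square, which gives (ii).

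The $k$-planes containing a fixed $\R^{k-1}$ form a copy of $\R P^{n-k}$, on which $w_1(\gamma)$ restricts to the generator. So $a_1^{n-k}\ne0$. For $p\ge1$ we have $s_p(\gamma\otimes\gamma)=\sum_{i,j}(t_i+t_j)^p=0$, and hence $s_p(M)=\sum_i t_i^p$. On the manifold of complete flags in $\R^n$, whose cohomology contains $H^*(M)$, each $t_i$ is pulled back from $\R P^{n-1}$. Therefore $t_i^n=0$, and (iii) follows.
\end{proof}

\noindent
{\it Proof of Theorem \ref{grassmann}.}
If (a) holds, then $M$ bounds and so does $P$. From now on let $\nu_2(k)\ge\nu_2(n)$. Then $[M]\ne0$ and $d$ is even.

If $m$ is even, then $e$ is odd, so $[P]\ne0$ by Theorem \ref{general}(i); and none of (b), (c), (d) holds. If $m$ is odd and $n$ is even, then $e$ is even and $C\in A[Y^2]$ by Lemma \ref{realgr}(i). So $[P]=0$ by Lemma \ref{bounds}.

It remains to treat the case where $m$ and $n$ are both odd. Then $e$ is even, $A=H^*(M)$, and $q\ge4$. Each of (c) and (d) forces $e\equiv 2\pmod 4$: in (c) we have $e=m+n\equiv 2n$, and in (d) we have $e\equiv d=2(n-2)$, modulo $4$.

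Suppose that $4$ divides $e$. We must show that $[P]\neq0$. By Lemma \ref{realgr}(iii), the height $h$ of $a_1$ satisfies $h\ge n-k\ge(n+1)/2\ge2$. If $m<n$, then $m\le 3h-2$. If $m\ge n$, then $s_p(M)=0$ for all $p\ge m$. Either way, Theorem \ref{general}(iii) gives $[P]\ne0$.

Suppose finally that $e\equiv2\pmod4$. By Theorem \ref{general}(ii) and Lemma \ref{delta}(i), $P$ bounds if and only if $\Delta C=0$. There are three cases.

\smallskip
\noindent{\it Case $k=1$.} Here $A=\Z_2[a_1]/(a_1^n)$ and $C=Y^m(Y+a_1)^n$. So $C=\ell^nY^{m-n}$ if $m\ge n$, and $C=\ell^m(Y+a_1)^{n-m}$ if $m<n$. Being monic, $\ell$ is not a zero divisor. By Lemma \ref{delta}(i) and (ii), $\Delta C=0$ if and only if $m=n$ or $2^{\nu_2(m-n)}-1\ge n$. This is condition (c).

\smallskip
\noindent{\it Case $k=2$.} Let $\theta_1,\ldots,\theta_{n-2}$ be the roots of $\gamma^\perp$. Since $t_1+t_2=a_1$,
\[C=Y^{m+1}\prod_j(Y+t_1+\theta_j)(Y+t_2+\theta_j)=Y^{m+1}\prod_j\big(\ell+(t_1+\theta_j)(t_2+\theta_j)\big).\]
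The last product is symmetric in the $t_i$ and in the $\theta_j$, so it is a monic polynomial in $\ell$ over $A$. By Lemma \ref{delta}(i) and (ii), $\Delta C=0$ if and only if $a_1^{N-1}=0$, where $N=2^{\nu_2(m+1)}$. As $N$ is a power of $2$,
\[a_1^{N-1}=(t_1+t_2)^{N-1}=\sum_{i+j=N-1}t_1^it_2^j=w_{N-1}(\gamma^\perp).\]
This class vanishes if and only if $N\ge n$. Since $n>1$ is odd, this means that $q$ divides $m+1$, which is condition (d).

\smallskip
\noindent{\it Case $k\ge3$.} Since $n-k\ge3$, the classes $w_1(\gamma)^3$, $w_1(\gamma)w_2(\gamma)$, $w_3(\gamma)$ are linearly independent. By Lemma \ref{realgr}(ii), $a_3$ is then equal neither to $0$ nor to $a_1^3$. By Lemma \ref{delta}(iii), $\Delta C\ne0$. So $[P]\ne0$, and the proof is complete. \hfill$\Box$

\begin{remark}\label{oriented}
The manifold $P(m,X)$ is orientable when $m+d$ is odd. Its Pontrjagin numbers then vanish, because its double cover $\mathbb S^m\times X$ is an oriented boundary. By Wall's theorem \cite{wall}, it is an oriented boundary if and only if it is an unoriented one, and otherwise it has order $2$ in the oriented cobordism ring. So Theorem \ref{grassmann} also settles the oriented problem for the manifolds $P(m,\C G_{n,k})$. For example, for odd $m$ the oriented manifold $P(m,\C G_{5,2})$ bounds exactly when $m\equiv7\pmod8$, while $P(m,\C G_{7,3})$ always has order $2$.
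\end{remark}

\begin{remark}\label{flags}
Two problems are not settled here. One is to find a complete criterion, for arbitrary $X$, when $4$ divides $e$. The other is to determine the $P(m;n_1,\ldots,n_r)$ with $r\ge3$ that bound. By Theorem \ref{general}(i), when $m\equiv\sum_{i<j}n_in_j\pmod2$ the latter problem is equivalent to deciding whether the real flag manifold $\R G(n_1,\ldots,n_r)$ bounds; for that question see \cite[Remark 3.9]{ns}.
\end{remark}

\end{document}
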